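\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\h}{\hbar}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\vf}{\varphi}

\begin{document}

\title{Verlinde's scalar product \\ at large central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

{\em The Liouville partition function} of genus $g\geq 2$ is a function on the
Teichm\"uller space $\T$ which depends on the central charge
$c=13+6(\h+\h^{-1})$, where $\h=b^2$. Written in a holomorphic frame of the Hodge
line bundle, it is a continuous sum of squared moduli of holomorphic functions,
the conformal blocks \cite{GKRV}:
\[ Z(\tau,\bar\tau)=\int |{\mathcal F}_P(\tau)|^2\ \mu(P)\,dP .\]
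The rule $\langle{\mathcal F}_P,{\mathcal F}_{P'}\rangle=\delta(P-P')/\mu(P)$
defines a Hilbert space with the reproducing kernel $Z$. This space, with its
action of the mapping class group, has recently been constructed in \cite{BGKRX}.

The same scalar product is expected to be an integral over $\T$:
\[ \langle {\mathcal F},{\mathcal F}'\rangle=\text{const}\int_{\T}
{\mathcal F}\,\overline{{\mathcal F}'}\ \hat Z\ |\Omega|^2 .\]
Here $|\Omega|^2$ is the ghost measure of string theory, and $\hat Z$ is the
partition function of the {\em timelike} Liouville theory of central charge $26-c$.
The conjecture is due to H. Verlinde \cite{V} and, in this precise form, to
Collier -- Eberhardt -- Zhang \cite{CEZ}. It says that $Z$ is the Bergman kernel
of the weight $\hat Z|\Omega|^2$ (cf. \cite{E}). It is the step by which amplitudes
of the Virasoro minimal string are related in \cite{CEMR} to intersection theory on
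moduli spaces of curves. The arguments for it are physical, and we know of no proof
beyond the one-loop approximation (see Example $2$).

\medskip

In this paper we prove the conjecture to all orders in $\h$ for closed surfaces of
every genus $g\geq 2$. We treat both partition functions as formal semiclassical
series and define them by the bootstrap equations for the degenerate field.
Theorem $1$ says that these equations have a solution, unique up to a constant
factor. Theorem $2$ gives the Bergman property and identifies the integrand
$Z\hat Z|\Omega|^2$ of the Virasoro minimal string with the trace density of the
quantized Teichm\"uller space.

The results are formal. We do not prove the conjecture at finite $c$, where $\hat Z$
has, to our knowledge, no mathematical definition in higher genus. Nor do we prove
that the probabilistic correlators of \cite{GKRV} have asymptotic expansions of the
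form considered here.

\section{Equations and examples}

\subsection{BPZ operators.}

Let $\tau^1,...,\tau^d$, $d=3g-3$, be local holomorphic coordinates on the
Teichm\"uller space $\T$ of a closed surface $\Sigma$. We write $\p_a=\p/\p\tau^a$
and sum over repeated indices. A {\em coordinate} on the universal curve means a
local holomorphic function which restricts to a coordinate on each fiber.

Covectors on the moduli space of pointed curves are quadratic differentials with
simple poles at the marked points. Let $q^a(z)dz^2$ represent $d\tau^a$, and let
$G(z,w)dz^2$ represent $dw$, where $w$ is the coordinate of a marked point. The
normalization is such that
\[ G(z,w)=\frac{1}{z-w}+G_0(z,w) \]
with $G_0$ holomorphic near the diagonal. Let $R(z)$ be the Bergman projective
connection. It is defined by the expansion $(z-w)^{-2}+R(z)/6+...$ of the
fundamental bidifferential with zero $A$-periods.

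On functions $f(\tau,z_1,...,z_N)$ of $N$ distinct points, transforming as
differentials of weights $h_1,...,h_N$, we introduce the operators
\begin{equation}\label{1}
\begin{split}
L_i=q^a(z_i)\p_a&+G_0(z_i,z_i)\p_i+h_i(\p_wG_0)(z_i,z_i)+\frac{c}{12}R(z_i)\\
&+\sum_{j\neq i}\big[\,G(z_i,z_j)\p_j+h_j(\p_wG)(z_i,z_j)\,\big],
\end{split}
\end{equation}
where $\p_i=\p/\p z_i$. When $h_i$ is equal to $h:=-\frac12-\frac{3\h}{4}$, we put
\[ B_i=\p_i^2+\h L_i .\]
This is the operator of Belavin -- Polyakov -- Zamolodchikov \cite{BPZ}. We will use
two known facts.

\medskip

(A) {\em The operator $B_i$ does not depend on the coordinates, as an operator which
raises the weight $h_i=h$ to $h+2$. If $h_i=h_j=h$, then $B_iB_j=B_jB_i$, where each
factor is taken with the weights of the function it acts on.}

\medskip

Indeed, $N$ commuting copies of the Virasoro algebra act on the power $\lambda^{c/2}$
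of the Hodge line bundle over the moduli space of curves with $N$ points and formal
coordinates \cite{BS,TUY}. The formula (\ref{1}) expresses the generator $L_{-2}$ of
the $i$-th copy in the frame of $\lambda$ given by the normalized abelian
differentials (cf. \cite{EO}). Finally, $L_{-1}^2+\h L_{-2}$ produces a singular
vector from a highest vector of weight $h$.

Let $\Delta$ be the Laplacian of the hyperbolic metric, and $\Pi$ the period matrix.
Put
\[ S=3\log\frac{\det'\Delta}{\det\operatorname{Im}\Pi},\qquad
u(z)=\frac12R(z)+q^a(z)\p_aS .\]
The function $S$ is real-analytic. According to Zograf -- Takhtajan \cite{ZT},

\medskip

(B) {\em $\psi''+u\psi=0$ is the equation of the Fuchsian uniformization, and
$g_{a\bar b}:=\p_a\p_{\bar b}S$ is a positive constant multiple of the
Weil -- Petersson metric.}

\medskip

A hat will denote the substitution $\h\mapsto-\h$. Thus $\hat c=26-c$ and
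$\hat h=-1-h$. Complex conjugation does not change $\h$.

\subsection{The formula.}

A {\em two-point function} is a formal series
\[ \Psi=e^{S/\h}(\Psi_0+\h\Psi_1+\h^2\Psi_2+...) \]
on the space of pairs of distinct points in the fibers of the universal curve over
$\T$, with real-analytic coefficients, such that

\noindent (i) $\Psi\,|dz_1|^{2h}|dz_2|^{2h}$ is independent of the coordinates,
single-valued, and symmetric in the two points;

\noindent (ii) $B_i\Psi=\bar B_i\Psi=0$ for $i=1,2$.

These are the properties of the correlator of two fields $V_{-b/2}$ in Liouville
theory. Their operator product contains the identity operator, with the coefficient
$\text{const}\,|z_1-z_2|^{2+3\h}$, so that the correlator determines the partition
function. This way of using the degenerate field goes back to Teschner \cite{T}.
We write $x=z_1-z_2$ throughout.

\medskip

{\bf Theorem 1.} {\em Two-point functions form a free $\CC[[\h]]$-module of rank
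one. Near the diagonal each of them has the form
\begin{equation}\label{2}
\Psi=|x|^{-\h}\vf_++|x|^{2+3\h}\vf_- ,
\end{equation}
where $\vf_{\pm}$ are analytic, symmetric in $z_1,z_2$ and symmetric in
$\bar z_1,\bar z_2$. The restriction $Z$ of $\vf_-$ to the diagonal depends only on
the point of $\T$. For a suitable generator,
\[ Z=\exp\ [\ \h^{-1}S+F_1+\h F_2+\h^2F_3+...\ ] \]
with real-valued analytic functions $F_k$ on $\T$.}

\medskip

We call this series the {\em Liouville partition function}. The same equations at the
central charge $26-c$ have the solution $\hat\Psi$. So the {\em timelike partition
function} is $\hat Z=\exp\,[-\h^{-1}S+F_1-\h F_2+...]$.

\medskip

{\em Example 1.} In the Fuchsian coordinate, $\Psi_0$ is
$\operatorname{Im}z_1\operatorname{Im}z_2$ times a function on $\T$. The part of this
product which is anti-symmetric in $z_1,z_2$ equals $-|x|^2/8$.

\medskip

Let $\M$ be the sheaf on $\T$ of series $e^{S/\h}(a_0+\h a_1+...)$ with smooth $a_k$.
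We call $\sum\h^ka_k$ the {\em amplitude}. An operator on $\M$ is {\em chiral} if it
acts on amplitudes as a power series in $\h$ whose terms are differential operators,
and commutes with all $\bar\tau^a$ and $\h\p_{\bar a}$. Complex conjugates of chiral
operators are {\em antichiral}.

By a theorem of Karabegov \cite{K}, for each $\vf\in C^{\infty}(\T)[[\h]]$ there are a
unique chiral $P_{\vf}$ and a unique antichiral $Q_{\vf}$ with
$P_{\vf}Z=Q_{\vf}Z=\vf Z$, and the rule
\[ (\vf\star\psi)\,Z=P_{\vf}(\psi Z)=Q_{\psi}(\vf Z) \]
defines an associative product. It quantizes $\T$ with the K\"ahler potential
$\log Z$.

Denote by $Z(\tau,\bar\sigma)$ the termwise analytic continuation of $Z$ off the
diagonal. Let $\Omega$ be the holomorphic volume form on $\T$ described in 1.3 below.

\medskip

{\bf Theorem 2.} {\em (a) There is a constant $C\in\h^d\,\RR[[\h]]$, with a positive
coefficient of $\h^d$, such that for every $\sigma\in\T$ and every germ $\vf$ of a
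holomorphic function at $\sigma$
\begin{equation}\label{3}
\int \vf(\tau)Z(\tau,\bar\sigma)\cdot Z(\sigma,\bar\tau)\ \hat Z(\tau,\bar\tau)\
|\Omega|^2\ =\ C\ \vf(\sigma)Z(\sigma,\bar\sigma).
\end{equation}
The integral means its complete Laplace expansion at $\tau=\sigma$.

(b) For all smooth $\vf$ and compactly supported smooth $\psi$,
\[ \int_{\T}(\vf\star\psi-\psi\star\vf)\ Z\hat Z\ |\Omega|^2=0 .\]}

The phase in (\ref{3}) is $S(\tau,\bar\sigma)+S(\sigma,\bar\tau)-S(\tau,\bar\tau)$.
By (B) it has a non-degenerate maximum at $\tau=\sigma$. The products
$\vf(\tau)Z(\tau,\bar\sigma)$ are the holomorphic wave packets concentrated at
$\sigma$. Thus (\ref{3}) is the statement that $Z/C$ is the formal Bergman kernel of
the weight $\hat Z|\Omega|^2$.

\subsection{Transposition and the ghost measure.}

\ 

\medskip

{\bf Proposition.} {\em There is a holomorphic volume form $\Omega$ on $\T$, unique up
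to a constant factor, such that the transpose of $B_i$ with respect to
$\Omega\wedge dz_1\wedge...\wedge dz_N$ is $\hat B_i$. Here the weights $h_j$,
$j\neq i$, are replaced by $1-h_j$.}

\medskip

{\em Proof.} Take any holomorphic volume form, and local coordinates in which it is
$d\tau^1\wedge...\wedge d\tau^d$. From (\ref{1}) we find
$\hat B_i-B_i^t=\h\,\eta(z_i)$, where
\[ \eta(z)=\p_aq^a(z)+\frac{d}{dz}G_0(z,z)+(\p_wG_0)(z,z)-\frac{26}{12}R(z).\]
For $N=1$ both $\hat B_1$ and $B_1^t$ are intrinsically defined operators from the
weight $\hat h=1-(h+2)$ to the weight $\hat h+2=1-h$. Therefore $\eta$ is a
holomorphic quadratic differential $\eta_aq^a$. Multiplying the volume form by
$e^{\vf}$ adds $d\vf$ to the form $\eta_ad\tau^a$. Since $\T$ is contractible, it
remains to show that this form is closed.

Let $N=2$. The pair $\hat B_1,\hat B_2$ commutes in the sense of (A), and so does the
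pair $B_1^t,B_2^t$. Subtracting the two relations, we find that
\[ V_1\eta(z_2)+2(\p_wG)(z_1,z_2)\,\eta(z_2) \]
is symmetric in the two points, where $V_1$ is the vector field part of $L_1$. The
same holds with $q^a$ in place of $\eta$, because conjugation by $\exp\tau^a$ preserves
commutativity. It follows that $q^b(z_1)q^a(z_2)\p_b\eta_a$ is symmetric, that is,
$\p_b\eta_a=\p_a\eta_b$. $\square$

\medskip

{\em Remark.} Multiplying the frame of $\lambda$ by $e^{\vf}$ adds $6q^a\p_a\vf$ to $R$
and hence multiplies $\Omega$ by $e^{13\vf}$. So $\Omega$ defines an isomorphism of
$\lambda^{13}$ with the canonical bundle of $\T$, invariant under the mapping class
group up to constants. For $g\geq3$ this group is perfect, and holomorphic functions
on the moduli space are constant. The isomorphism is then a constant multiple of
Mumford's, and $|\Omega|^2$ is the usual ghost measure. For $g=2$ we take $|\Omega|^2$
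as the definition of the ghost measure.

\medskip

From now on we use coordinates in which $\Omega=d\tau^1\wedge...\wedge d\tau^d$.

\medskip

{\em Example 2.} The leading term of (\ref{3}) says that
$e^{2F_1}=\text{const}\,\det(g_{a\bar b})$. Let $g\geq3$. The Mumford isomorphism
preserves Quillen metrics up to a constant \cite{BK}, which means that
$\det(g_{a\bar b})=\text{const}\ e^{13S/3}/\zeta(2)$, where $\zeta$ is the Selberg
zeta-function. Hence
\[ Z=\text{const}\ e^{cS/6}\,\zeta(2)^{-1/2}\,(1+O(\h)).\]
The factor $e^{cS/6}$ is the conformal anomaly. The factor $\zeta(2)^{-1/2}$ agrees
with the one-loop term of the Liouville path integral in Takhtajan -- Teo \cite{TT}.

\medskip

{\em Example 3.} Take $\vf=1$, divide (\ref{3}) by $Z(\sigma,\bar\sigma)$, and write
the integrand as
\[ \frac{Z(\tau,\bar\sigma)Z(\sigma,\bar\tau)}{Z(\tau,\bar\tau)Z(\sigma,\bar\sigma)}\
\exp\,[\,2F_1+2\h^2F_3+2\h^4F_5+...\,].\]
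Through the fraction, $F_k$ first contributes to the logarithm of the integral in the
order $\h^k$. In the order $\h^{2m}$, $m\geq1$, we obtain
\[ 2F_{2m+1}=g^{a\bar b}\p_a\p_{\bar b}F_{2m}+... +\text{const}, \]
where the dots stand for a universal polynomial in $g^{a\bar b}$ and derivatives of
$S,F_1,...,F_{2m-1}$. Thus each odd-loop term of the Liouville free energy is, up to
a constant, a local expression in the preceding terms.

\section{Computation with loop operators}

In this section we prove Theorem $1$. We will see that the monodromy of the BPZ
equations makes the skein algebra of $\Sigma$ act on $\M$ by chiral operators. The
conjugate equations give a second action. Then we will find $Z$ as the section on which
the two actions agree. The loop operators were introduced into Liouville theory in
\cite{AGGTV,DGOT}. The idea of characterizing Liouville correlators by means of them
appears, on the physical level, in \cite{TV,GT}.

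\subsection{Transport and fusion.}

A {\em framed point} is a point with a non-zero tangent vector $v\,\p/\p z$. Locally we
regard a differential $f$ of weights $h,...,h$ as the function $f\cdot(v_1...v_N)^h$ of
$N$ unordered framed points. Let $\Sol_N$ be the sheaf of solutions to
$B_1f=...=B_Nf=0$ of the form $f=e^{S/\h}\sum\h^kf_k$, with $f_k$ smooth in $\tau$ and
holomorphic in the $z_i$. In particular, $\Sol_0=\M$.

\medskip

{\bf Lemma 1.} {\em (a) Let the $z_i$ vary in disjoint coordinate discs over an open
set $U\subset\T$. A solution is determined by its $2^N$ Cauchy data
$\p_1^{\epsilon_1}...\p_N^{\epsilon_N}f|_{z=0}$, $\epsilon_i\in\{0,1\}$, which can be
arbitrary elements of $\M(U)$.

(b) Let the first two discs coincide. Any branch of a solution is uniquely a sum of two
solutions
\[ f=x^{-\h/2}\vf_++x^{1+3\h/2}\vf_- \]
with $\vf_{\pm}$ holomorphic across $x=0$ and symmetric in $z_1,z_2$. The restriction
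$\vf_-|_{x=0}$ is constant along the diagonal, and identifies the space of solutions of
the second kind with $\Sol_{N-2}$. The same holds for several pairs of points at once.}

\medskip

{\em Proof.} (a) On amplitudes, $B_i=B_i^0+O(\h)$, where $B_i^0=\p_i^2+u(z_i)$. The
statement is obvious for the operators $B_i^0$. So it suffices to lift each of their
solutions to a solution for the $B_i$. Suppose that $B_if=\h^kr_i+O(\h^{k+1})$ for all
$i$. Then (A) gives $B_j^0r_i=B_i^0r_j$. Hence the system $B_i^0f_k=-r_i$ can be solved,
by variation of constants in one variable after another. We add $\h^kf_k$ to $f$ and
continue.

(b) Put $f=x^s\chi$. Then $B_1$ acts on $\chi$ as
\[ \p_1^2+\frac{2s\,\p_1+\h\,\p_2}{x}+\frac{s(s-1)-\h s+\h h}{x^2}+...\ ,\]
where the dots denote a first order operator which is regular at the diagonal and
tangent to it. The operators $B_j$, $j\geq3$, stay regular.

For $s=-\h/2$ the singular part is $\h(\p_2-\p_1)/x$. It takes symmetric holomorphic
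$\chi$ to holomorphic functions. For $s=3\h/2$ the singular part is
$\h(3\p_1+\p_2)/x-2\h/x^2$. It takes an anti-symmetric $\chi=x\vf_-$ to
$\h(3\p_1+\p_2)\vf_-$. In both cases the errors $r_i$ in the induction of part (a) are
holomorphic across the diagonal. So are the corrections $f_k$, and they can be
symmetrized, respectively anti-symmetrized. Thus all symmetric solutions for the $B_i^0$
lift with $s=-\h/2$, and all anti-symmetric ones lift with $s=3\h/2$. The decomposition
and its uniqueness follow, order by order.

For a solution of the second kind, the first equation restricted to $x=0$ says that
$(1+2\h)(\p_1+\p_2)\vf_-=0$ there. Hence $\vf_-|_{x=0}$ is constant along the diagonal.
Since $1+3\h/2=-2h$, the contributions of the first two points to $B_j$, $j\geq3$,
cancel at $x=0$. So $\vf_-|_{x=0}\in\Sol_{N-2}$. This map is bijective modulo $\h$,
where it is given by the Wronskian, and is therefore bijective. For several pairs the
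proof is the same. $\square$

\medskip

By (a), solutions can be continued along any path of framed configurations in a fiber.
We call this {\em transport}.

In terms of Cauchy data, transport and all the maps of part (b) are matrices of
{\em chiral operators with real-analytic coefficients}. Indeed, each step of the
induction applies finitely many $\tau$-derivatives to the data, and the operators
$\bar\tau^a$ and $\h\p_{\bar a}$ commute with the $B_i$ and preserve both kinds of
solutions.

\subsection{Skein relations.}

A framed tangle in $\Sigma\times[0,1]$, read along the interval, is a movie in which
framed points move, and pairs of them are born or die. Near a birth or a death we may
take the strand to be a small vertical semicircle with parallel framing. The framings of
the two points are then mirror images of each other in the perpendicular bisector of the
pair. In other words, $-v_1v_2/x^2>0$. Put
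\[ A=e^{-\pi i\h/2},\qquad \delta=-A^2-A^{-2}.\]

To a birth we assign the map $\cup:\Sol_{N-2}\to\Sol_N$ which takes $F$ to the solution
of the second kind $(-v_1v_2/x^2)^h\vf_-$ with $\vf_-|_{x=0}=F$. We use the principal
branch of the power. A change of coordinate multiplies $v_1v_2/x^2$ by a symmetric
function equal to $1$ on the diagonal, so $\cup$ is well defined. To a death we assign
the map $\cap$ which kills the solutions of the first kind and satisfies
$\cap\,\cup=\delta$. Together with transport, this assigns a map $\rho(T)$ to every
movie $T$.

Let $X$ be the counterclockwise exchange of the two points of a pair, with the framings
kept parallel. On the two kinds of solutions it acts by $A$ and $-A^{-3}$. Since
$A+A^{-1}\delta=-A^{-3}$, we obtain the Kauffman relations
\begin{equation}\label{4}
X=A+A^{-1}\cup\cap,\qquad \cap\,\cup=\delta .
\end{equation}

\medskip

{\bf Lemma 2.} {\em The map $\rho(T)$ depends only on the isotopy class of the framed
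tangle.}

\medskip

{\em Proof.} A generic isotopy consists of deformations which keep the critical points
of the height function and their order, exchanges of two critical levels, and
cancellations of a birth with a death. The first do not change $\rho(T)$, because $\cup$
and $\cap$ commute with transport. The second do not change it by the last sentence of
Lemma $1$. It remains to show that a zigzag gives the identity.

Take three points $z_1<z_2<z_3$ on the real axis, with the framings $v=i$. Let
$\cup_k,\cap_k,X_k$ refer to the pair $z_k,z_{k+1}$, and put $E_k=\cup_k\cap_k$. The two
zigzags give the maps $\kappa=\cap_1\cup_2$ and $\kappa'=\cap_2\cup_1$. Rotate the line
carrying the three points, keeping the outer framings fixed and the middle one equal to
their mirror image. This is a deformation of the first type, and it joins all small
zigzags on a given framed strand. In particular, $\kappa=\kappa'$.

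By (\ref{4}), the braid relation $X_1X_2X_1=X_2X_1X_2$ means that
\[ E_1E_2E_1-E_1=E_2E_1E_2-E_2 .\]
A solution in the image of this operator is of the second kind for both pairs. Its
lowest term in $\h$ is therefore anti-symmetric in $z_1,z_2,z_3$, and vanishes since
$\Lambda^3\CC^2=0$. Thus $E_1E_2E_1=E_1$, which gives $\kappa^2=1$.

Modulo $\h$ we may compute in a projective coordinate of the Fuchsian equation, where
solutions are affine functions $f(z)$. There $\cup_2f=f(z_1)(z_3-z_2)$. The part
anti-symmetric in $z_1,z_2$ is $-\frac12(z_2-z_1)f(z_3)$, and $\delta=-2$. So
$\kappa\equiv1$ modulo $\h$. Then $\kappa+1$ is invertible, and $\kappa=1$. $\square$

\medskip

Let $\Sk$ be the {\em skein algebra}. It is spanned over $\CC[[\h]]$ by framed links in
$\Sigma\times[0,1]$ modulo (\ref{4}), and its product is stacking. It is also spanned by
the unions of disjoint simple closed curves $\gamma\subset\Sigma$, framed along
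$\Sigma$. By Lemma $2$, $\rho$ is a homomorphism from $\Sk$ to the algebra of chiral
operators on $\T$.

Modulo $\h$, the sheaf $\Sol_N$ is the $N$-th tensor power of the local system of the
Fuchsian equation, and $\cup,\cap$ are given by the Wronskian form. Therefore $\rho(K)$
reduces modulo $\h$ to multiplication by a function $t_K$. For a knot $K$ it is, up to a
sign, the trace of $K$ in the Fuchsian group.

The algebra $\Sk/\h$ is the ring of functions on the scheme of $SL_2$-characters of
$\pi_1(\Sigma)$, knots corresponding to traces up to signs (see \cite{Bu,PS}, and
\cite{Ba} for the passage from $A=-1$ to $A=1$). So $K\mapsto t_K$ is the restriction to
$\T$, embedded as a set of Fuchsian characters. At these irreducible characters the
scheme is smooth of dimension $2d$, and geodesic lengths provide local coordinates on
$\T$. We conclude that

\medskip

(C) {\em near each point of $\T$ some $2d$ of the functions $t_K$ form a coordinate
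system. Any linear map $\epsilon$ from $\Sk/\h$ to analytic functions on $\T$ with
$\epsilon(KK')=t_K\epsilon(K')+t_{K'}\epsilon(K)$ has the form $\epsilon(K)=\xi t_K$ for
a unique analytic complex vector field $\xi$.}

\subsection{Chiral operators.}

Fix $\sigma\in\T$ and center the coordinates there. In Taylor expansions of amplitudes
and operators, give $\tau,\bar\tau$ the {\em degree} $1$, give $\p_a,\p_{\bar a}$ the
degree $-1$, and give $\h$ the degree $2$. We say that a series has degree $\geq m$ if
all its terms do. An operator has degree $\geq m$ if and only if it raises degrees by at
least $m$. Transposition preserves this property.

\medskip

{\bf Lemma 3.} {\em Let $Y$ be a section of $\M$ whose amplitude is invertible.

(a) A chiral operator acts on amplitudes as
$t+\h\,(g^{a\bar b}t_{\bar b}\p_a+r)+O(\h^2)$, where $t$ and $r$ are functions, and
$t_{\bar b}=\p_{\bar b}t$.

(b) If $P$ is chiral and $PY$ has degree $\geq m$, then $P$ has degree $\geq m$.

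(c) Up to terms of arbitrarily high degree, any section of $\M$ has the form $PY$, where
$P$ is a polynomial in $\h,\tau^a,\h\p_a$. It also has the form $\rho(K)Y$, $K\in\Sk$, up
to such terms.

(d) Chiral operators commute with antichiral ones.}

\medskip

{\em Proof.} Let $P=P_0+\h P_1+...$ commute with $\bar\tau^b$ and with
$\h\p_{\bar b}+S_{\bar b}$. The differentials of $\bar\tau^b$ and $S_{\bar b}$ span the
complexified cotangent space. So a differential operator which commutes with these
functions has order zero. Hence $P_0$ is a function $t$. Next,
$[P_1,S_{\bar b}]=t_{\bar b}$, so that $P_1-g^{a\bar b}t_{\bar b}\p_a$ is a function too.
This proves (a).

Suppose that $2d$ operators of degree $\geq1$ reduce modulo $\h$ to functions with
independent differentials at $\sigma$. Apply the monomials of degree $j$ in these
operators and $\h$ to $Y$. The results span the amplitudes of degree $\geq j$ modulo those
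of degree $>j$, as one sees by descending induction on the power of $\h$.

Take the operators $\bar\tau^a$ and $\h\p_{\bar a}-S_{\bar a}(\sigma)$ on $\M$. Then any
Taylor series of degree $\geq j$ is an infinite sum of monomials of degree $\geq j$ in
them and $\h$, applied to $Y$. A chiral $P$ commutes with the monomials. It also commutes
with such infinite sums, since each Taylor coefficient of $PF$ depends on finitely many
coefficients of $F$. This proves (b).

For (c) take the operators $\tau^a$ and $\h\p_a-S_a(\sigma)$. Or take the operators
$\rho(K)-t_K(\sigma)$ provided by (C), which have degree $\geq1$ by (b).

By (b) and (c), a chiral operator differs from a polynomial in $\h,\tau^a,\h\p_a$ by an
operator of arbitrarily high degree. Such polynomials commute with antichiral operators.
So the commutator in (d) vanishes at $\sigma$, which was arbitrary. $\square$

\subsection{The partition function.}

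Let $\bar\rho$ be the complex conjugate of $\rho$, and let $T^*$ be the movie $T$ run
backwards. For a link $K$ put $\rho'(K)=\bar\rho(K^*)$. Conjugation replaces $A$ by
$A^{-1}$, and the reflection reverses crossings. Therefore $\rho'$ extends to a
$\CC[[\h]]$-linear anti-homomorphism from $\Sk$ to antichiral operators. It agrees with
$\rho$ modulo $\h$, since Fuchsian traces are real. For simple closed curves
$\gamma^*=\gamma$. Consider the equations
\begin{equation}\label{5}
\rho(K)Z=\rho'(K)Z\quad\text{for all}\ K\in\Sk .
\end{equation}

\medskip

{\bf Lemma 4.} {\em The solutions of (\ref{5}) in $\M(\T)$ are the constant multiples of
one solution, whose amplitude is real, analytic and invertible.}

\medskip

{\em Proof.} For any $Z$ with invertible amplitude put $l_K=Z^{-1}\rho(K)Z$ and
$r_K=Z^{-1}\rho'(K)Z$. These are operators on functions. Let $e(K)=(l_K-r_K)1$ be the
error in (\ref{5}). By Lemma $3$(d) and (a),
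\begin{equation}\label{6}
\begin{split}
e(KK')&=l_Ke(K')+r_{K'}e(K),\\
l_K-r_K&=\h\{t_K,\cdot\}+e(K)+O(\h^2),
\end{split}
\end{equation}
where $\{t,\vf\}=g^{a\bar b}(t_{\bar b}\vf_a-t_a\vf_{\bar b})$. This is, up to a constant
factor, the Poisson bracket of the K\"ahler form.

Start from $Z=e^{S/\h}$, for which $e=O(\h)$. Suppose that
$e=\h^k\epsilon+O(\h^{k+1})$, $k\geq1$. By the first line of (\ref{6}) and (C),
$\epsilon(K)=\xi t_K$ for a vector field $\xi$. Write $KK'-K'K=\h K''$. Then
$t_{K''}=\{t_K,t_{K'}\}$ by Lemma $3$(a), and
\[ \h\,e(K'')=(l_K-r_K)e(K')-(l_{K'}-r_{K'})e(K).\]
Substitute the second line of (\ref{6}). The products $e(K)e(K')$ cancel, and the
coefficient of $\h^{k+1}$ gives
\[ \xi\{t_K,t_{K'}\}=\{t_K,\xi t_{K'}\}+\{\xi t_K,t_{K'}\}.\]
So $\xi$ preserves the bracket. Since $\T$ is contractible, $\xi=\{\cdot,\vf\}$ for an
analytic function $\vf$. Replacing $Z$ by $Z\exp(-\h^{k-1}\vf)$ makes $e=O(\h^{k+1})$. In
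the limit we obtain a solution $Z$ with an analytic invertible amplitude.

If $\psi Z$ is another solution, then by (\ref{6}) the lowest term of $\psi$ has zero
brackets with all $t_K$, and is constant. We subtract it and repeat, and find
$\psi\in\CC[[\h]]$. The conjugate of a solution is a solution. Hence the solution whose
amplitude equals $1$ at a chosen point is real. $\square$

\medskip

{\em Proof of Theorem $1$.} Regard $z_i$ and $\bar z_i$ as independent variables.
Lemma $1$ holds, with the same proof, for the system of four equations (ii). So tangles act
on its local solutions by $\rho$ in the $z_i$ and by $\bar\rho$ in the $\bar z_i$, and the
two actions commute. The condition (i) means that
\[ \rho(M)\bar\rho(M)\Psi=\Psi \]
for every path $M$ of configurations of two framed points.

Let $\Psi$ be a two-point function. Near the diagonal it is a sum of four terms, according
to its kinds in $z$ and in $\bar z$. The exchange of the points multiplies the two mixed
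terms by $-A^{\pm4}\neq1$, so they vanish. This gives (\ref{2}), with $Z\in\M(\T)$, and
shows that $\bar\rho(\cap)\Psi=\delta\,\rho(\cup)Z$. For tangles of the form $T=\cap M$ and
$T'=\cap M'$ we obtain
$\rho(T)\bar\rho(T')\Psi=\rho(\cap MM'^{-1})\bar\rho(\cap)\Psi$, that is,
\begin{equation}\label{7}
\rho(T)\,\bar\rho(T')\,\Psi=\delta\,\rho(TT'^*)\,Z .
\end{equation}
With the roles of $z$ and $\bar z$ exchanged, the same expression is equal to
$\delta\rho'(TT'^*)Z$. Every simple closed curve has the form $\cap M\cup$. So (\ref{5})
holds for such curves, and by the first line of (\ref{6}), multiplied through by $Z$, it
holds for all $K$.

The Fuchsian group spans the algebra of $2\times2$ matrices. Hence, locally on $\T$, there
are four tangles $T_i=\cap M_i$ such that $(\rho(T_i)):\Sol_2\to\M^4$ is bijective modulo
$\h$, and therefore bijective. The sixteen equations (\ref{7}) with $T=T_i$, $T'=T_j$ show
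that $Z$ determines $\Psi$.

Conversely, let $Z$ satisfy (\ref{5}). Define a local solution $\Psi$ of (ii) by these
sixteen equations. For any tangle $T$ from two points to the empty set,
$\rho(T)=\sum a_i\rho(T_i)$ with chiral $a_i$. So (\ref{7}) holds for all $T$ and for
$T'=T_j$. By (\ref{5}) its right side is also $\delta\bar\rho(T'T^*)Z$, and the same
argument extends it to all $T'$. Thus $\Psi$ does not depend on the choice of the $T_i$.
The right side of (\ref{7}) is unchanged when $T,T'$ are replaced by $TM,T'M$. Therefore
the local solutions fit together into a two-point function. Taking $T=T'=\cap$, we see
that its coefficient in (\ref{2}) is the given $Z$. The theorem now follows from
Lemma $4$. $\square$

\section{Passage to the central charge $26-c$}

The product of a section of $\M$ and a section of $\hat\M$ is a power series in $\h$. So
an operator $P$ on $\M$ has a transpose $P^t$ on $\hat\M$, defined by
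\[ \int(PF)H\,|\Omega|^2=\int F\,(P^tH)\,|\Omega|^2 \]
for compactly supported $F$. We are going to compute the transposes of the loop operators,
by means of a conserved pairing between solutions at $\h$ and at $-\h$. For systems of
finite rank such a pairing underlies the unitary condition on asymptotic solutions in
\cite{G}. The correspondence between $c$ and $26-c$ is that of Feigin -- Fuchs \cite{FF},
and the formula (\ref{9}) below is modeled on a product of two generators of Witten's
ground ring \cite{W}.

\subsection{The Wronskian of two points.}

\ 

\medskip

{\bf Lemma 5.} {\em For a simple closed curve $\gamma$ we have
$\rho(\gamma)^t=\hat\rho(\gamma)$.}

\medskip

{\em Proof.} The statement is local on $\T$. Annuli are Stein. So over a small open set
$U\subset\T$ we can choose a coordinate $z\in\CC/\ZZ$ on an annulus around $\gamma$, in
which $\gamma$ is isotopic to $\RR/\ZZ$. We use it for both points and put
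\[ \alpha_i=G_0(z_i,z_i),\quad \beta_1=G(z_1,z_2),\quad \beta_2=G(z_2,z_1),\quad
q_i=q^a(z_i)\p_a .\]
Let $D_i$ be the BPZ operator for the single point $z_i$. Two-point solutions $f$ at $\h$
and $\hat f$ at $-\h$ (chosen independently of each other) satisfy
\begin{equation}\label{8}
D_1f=-\h\,(\beta_1\p_2+h\,\p_2\beta_1)f,\qquad
\hat D_1\hat f=\h\,(\beta_1\p_2+\hat h\,\p_2\beta_1)\hat f ,
\end{equation}
and the same equations with the indices exchanged. Here $\p_2\beta_1$ denotes a function.
By the Proposition, $D_i^t=\hat D_i$. Explicitly,
\[ \psi D_i\vf-\vf\hat D_i\psi=\p_iw_i(\vf,\psi)+\h\,\p_a\big(q^a(z_i)\vf\psi\big),\]
where $w_i(\vf,\psi)=\psi\,\p_i\vf-\vf\,\p_i\psi+\h\alpha_i\vf\psi$. We refer to this as
Green's formula. Define
\begin{equation}\label{9}
J=w_1(\p_2f,\hat f)-w_1(f,\p_2\hat f)+\h\alpha_2w_1(f,\hat f)-\h^2\beta_1\beta_2f\hat f .
\end{equation}
This expression is symmetric in the indices $1$ and $2$. We claim that
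{\em $\int_UJ\,|\Omega|^2$ does not depend on $z_1,z_2$} when $f$ has compact support in
$\tau$.

Write $\equiv$ for equality modulo total $\p_a$-derivatives. The operators $D_1$ and
$\hat D_1$ commute with $\p_2$, and $[D_1,\alpha_2]=\h\,q_1\alpha_2$. So Green's formula at
$z_1$ gives
\[ \p_1J\equiv w_2(D_1f,\hat f)-w_2(f,\hat D_1\hat f)+\h^2(q_1\alpha_2)f\hat f
-\h^2\p_1(\beta_1\beta_2f\hat f).\]
Substitute (\ref{8}) and use $h+\hat h=-1$, $h-\hat h=-3\h/2$. The first two terms become
\[ -\h\beta_1\,\p_2w_2(f,\hat f)+\h^2\Big[\p_2(\alpha_2\beta_1)
+\frac32\p_2^2\beta_1\Big]f\hat f .\]
Green's formula at $z_2$ and the equations at the second point give
\[ \p_2w_2(f,\hat f)=-\h\,\Big[\beta_2\,\p_1(f\hat f)-(\p_1\beta_2)f\hat f
+\p_a\big(q^a(z_2)f\hat f\big)\Big].\]
Altogether, $\p_1J\equiv\h^2\Lambda f\hat f$, where
\[ \Lambda=\p_2(\alpha_2\beta_1)+\frac32\p_2^2\beta_1+q_1\alpha_2-q_2\beta_1
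-2\beta_1\p_1\beta_2-\beta_2\p_1\beta_1 .\]

On the other hand, (A) says that the operators $B_1,B_2$ with the weights $h,h$ satisfy
\[ [B_1,B_2]+2\h(\p_2\beta_1)B_2-2\h(\p_1\beta_2)B_1=0 .\]
The coefficient of the first derivative $\p_2$ in $[B_1,B_2]$ is
\[ -\h(1+2h)\p_2^2\beta_1+\h^2\big(\beta_1\p_2\alpha_2+q_1\alpha_2
-\beta_2\p_1\beta_1-\alpha_2\p_2\beta_1-q_2\beta_1\big).\]
The other two terms add $2\h^2(\alpha_2\p_2\beta_1-\beta_1\p_1\beta_2)$. The sum is
$\h^2\Lambda$. Thus $\Lambda=0$, and $\p_1J\equiv0$. By symmetry $\p_2J\equiv0$, which
proves the claim.

We evaluate the integral near the diagonal. Suppose that $f$ and $\hat f$ are of different
kinds. Then $J$ is $x^{\pm2\h}$ times a single-valued function. A turn of $x$ multiplies
the constant $\int J|\Omega|^2$ by $e^{\pm4\pi i\h}$, and so the constant is zero. Suppose
next that $f=x^s(F+...)$ and $\hat f=x^{\hat s}(H+...)$ with $s=1+3\h/2$. Then $J$ is
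regular at $x=0$ and has there the value
\[ \big[\,s+\hat s-(s-\hat s)^2+\h^2\,\big]FH=(2-8\h^2)FH .\]

Now let $z_1,z_2$ be real, with $0<x<1$ and with the framings $v=i$. The points collide at
both ends of this interval. A birth at either end followed by a death at the other is a
movie of the framed curve $\gamma$. Let $f$ be obtained from $F\in\M(U)$ by the birth at
$x=0$, and $\hat f$ from $H\in\hat\M(U)$ by the birth at $x=1$. At $x=1$ the part of $f$ of
the second kind is $\delta^{-1}\cup\rho(\gamma)F$. At $x=0$ the part of $\hat f$ of the
second kind is $\delta^{-1}\hat\cup\,\hat\rho(\gamma)H$, since $\hat\delta=\delta$.
Evaluating $\int J|\Omega|^2$ at the two ends and cancelling $(2-8\h^2)/\delta$, we find
\[ \int_U\big(\rho(\gamma)F\big)\,H\ |\Omega|^2=
\int_UF\,\big(\hat\rho(\gamma)H\big)\ |\Omega|^2 .\qquad\square\]

\subsection{Laplace integrals.}

Let $K$ be a union of disjoint simple closed curves. Its components commute in $\Sk$. So
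Lemma $5$ and its complex conjugate give $\rho(K)^t=\hat\rho(K)$ and
$\rho'(K)^t=\hat\rho'(K)$. Replacing $\h$ by $-\h$ in (\ref{5}), we obtain
\begin{equation}\label{10}
\big(\rho(K)-\rho'(K)\big)^t\hat Z=0 .
\end{equation}
By linearity, (\ref{10}) holds for all $K\in\Sk$.

\medskip

{\bf Lemma 6.} {\em Let $P$ be chiral and $Q$ antichiral near $\sigma$. If $(P-Q)Z$ has
degree $\geq m$ at $\sigma$, then so does $(P-Q)^t\hat Z$.}

\medskip

{\em Proof.} By Lemma $3$(c), choose $K$ such that $(P-\rho(K))Z$ has degree $\geq m$. By
(\ref{5}) and the hypothesis, $(Q-\rho'(K))Z$ has degree $\geq m$ too. By Lemma $3$(b) and
its conjugate, $P-Q$ differs from $\rho(K)-\rho'(K)$ by an operator of degree $\geq m$. The
same is true of the transposes, and it remains to use (\ref{10}). $\square$

\medskip

{\em Proof of Theorem $2$.} We have $(P_{\vf}-Q_{\vf})Z=0$. Lemma $6$, applied at every
point and for every $m$, gives $(P_{\vf}-Q_{\vf})^t\hat Z=0$. Since
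$(\vf\star\psi-\psi\star\vf)Z=(P_{\vf}-Q_{\vf})(\psi Z)$, this proves (b).

For (a), let first $\vf$ be holomorphic with $\vf(\sigma)=0$, and fix $m$. Multiplication by
$\vf$ is a chiral operator. By the conjugate of Lemma $3$(c), there is a polynomial $Q$ in
$\h,\bar\tau^a,\h\p_{\bar a}$ such that $(\vf-Q)Z$ has degree $\geq m$. This has two
consequences. By Lemma $6$, $\vf\hat Z-Q^t\hat Z$ has degree $\geq m$. Also, putting
$\tau=\sigma$ in the Taylor series and keeping $\bar\tau$, we see that $Q\,Z(\sigma,\bar\tau)$
is $e^{S(\sigma,\bar\tau)/\h}$ times an amplitude of degree $\geq m$.

An amplitude of degree $\geq m$ contributes $e^{S(\sigma,\bar\sigma)/\h}O(\h^{d+m/2})$ to the
Laplace integral. Up to such errors, the left side of (\ref{3}) equals
\[ \int Z(\tau,\bar\sigma)Z(\sigma,\bar\tau)\,(Q^t\hat Z)\,|\Omega|^2=
\int Z(\tau,\bar\sigma)\big(Q\,Z(\sigma,\bar\tau)\big)\hat Z\,|\Omega|^2 ,\]
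and the last integral is itself such an error. Here we have integrated by parts and used that
$Q$ commutes with the holomorphic factor $Z(\tau,\bar\sigma)$. Since $m$ is arbitrary, the
left side of (\ref{3}) vanishes.

It follows that (\ref{3}) holds for all $\vf$, including power series in $\h$ with holomorphic
coefficients, with a factor $C(\sigma)$ defined by the case $\vf=1$. This factor is real, and
its leading term is a positive multiple of $\h^d$. Apply $\h\,\p/\p\bar\sigma^a$ to (\ref{3})
with $\vf=1$. On the left we obtain the integral (\ref{3}) with
$\vf(\tau)=\h\,\p\log Z(\tau,\bar\sigma)/\p\bar\sigma^a$. It is equal to
$C\,\h\,\p Z(\sigma,\bar\sigma)/\p\bar\sigma^a$. Comparison with the right side gives
$\p C/\p\bar\sigma^a=0$. Being real and holomorphic, $C$ is constant. $\square$

\subsection{Concluding remarks.}

By the uniqueness in Theorem $1$, the mapping class group preserves the density
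$Z\hat Z|\Omega|^2$ up to positive constants. The abelianization of this group is finite, so
the density descends to the moduli space of curves. According to \cite{CEMR}, its integral
should be, in a suitable normalization,
\[ \int_{\overline{\mathcal M}_g}\exp\Big[\ \frac{c-13}{24}\kappa_1
-\sum_{k\geq1}\frac{b_{2k}}{2k\,(2k)!}\kappa_{2k}\ \Big],\]
where $b_{2k}$ are the Bernoulli numbers. Theorem $2$(b) turns this prediction, to all orders
in $\h$, into a formula for the trace of $1$ in the product $\star$. On a compact manifold
such a trace is computed by the algebraic index theorem \cite{Fe,NT}. In our case one also
needs the behavior of the functions $F_k$ near the Deligne -- Mumford boundary, which we have
not studied.

We expect the method to extend to surfaces with conical points, whose weights are related by
$h_j\mapsto1-h_j$ as in the Proposition. It would also be interesting to compare the
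functions $F_k$ directly with the Feynman graph sums of \cite{TT}, and to find a diagrammatic
explanation of Example $3$.

\end{document}
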